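\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pat}{\mathcal S}

\title{Ground states and long-range vortex order in the uniformly frustrated XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the XY model on the square lattice in a uniform magnetic field of $f$ flux quanta per plaquette. For $f=1/3$, $1/5$ and $2/5$ we prove that the periodic ground states are exactly the vortex lattices expected since the work of Teitel--Jayaprakash and Halsey. We then show that each of them gives rise to its own Gibbs state at low temperature. This long-range order persists for every flux, rational or irrational, in a neighbourhood of $1/2$, $1/3$, $1/5$ or $2/5$. The proof uses neither reflection positivity nor a cluster expansion.
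\end{abstract}

\section{Introduction}

Let $f\in\R$, and let $A_{xy}=-A_{yx}$ be defined on the edges of $\Z^2$, with counterclockwise circulation $2\pi f$ around each plaquette. For spins $\theta:\Z^2\to\R/2\pi\Z$, consider the Hamiltonian
\begin{equation}\label{eq:H}
H(\theta)=\sum_{\langle x,y\rangle}W(\theta_x-\theta_y+A_{xy}),\qquad W(t)=1-\cos t .
\end{equation}

The results are best stated in gauge-invariant variables. We write $p\sim p'$ if two plaquettes share an edge. Orient this edge counterclockwise around $p$, and let $a_{pp'}=-a_{p'p}\in[-\pi,\pi]$ be the argument of $W$ on it, reduced modulo $2\pi$. Then
\begin{equation}\label{eq:div}
\sum_{p'\sim p}a_{pp'}=2\pi(f-n_p),\qquad n_p\in\Z .
\end{equation}
Any antisymmetric $a$ with values in $[-\pi,\pi]$ satisfying \eqref{eq:div} is called an \emph{$f$-field}. It determines $\theta$ up to a global rotation. The isometries of $\Z^2$ act on $f$-fields by permuting plaquettes, and they preserve the energy.

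We view $a_{pp'}$ as a flow from $p$ to $p'$. A plaquette is a \emph{vortex} if $n_p\ge1$ and \emph{empty} if $n_p\le0$. We denote by $k_p$ the number of vortices adjacent to $p$, and call it the \emph{type} of $p$ when $p$ is empty. Indexing plaquettes by $\Z^2$, consider the following arrangements.
\[
\begin{array}{c|c|c|c|c}
f_0&\text{vortices}&\text{types}&e_0&|\Pat|\\ \hline
1/2&p_1+p_2\equiv0\pmod2&4&2-\sqrt2&2\\
1/3&p_1+p_2\equiv0\pmod3&2&2/3&6\\
1/5&p_1+2p_2\equiv0\pmod5&1&1-1/\sqrt5&10\\
2/5&p_1+p_2\equiv\pm1\pmod5&2,\,4&(8-2\sqrt5)/5&10
\end{array}
\]
Each defines an $f_0$-field with energy $e_0$ per site: an empty plaquette $p$ sends $2\pi f_0/k_p$ to every adjacent vortex, and $a$ vanishes on all other edges. The images of this field under lattice isometries are called \emph{patterns}, and $\Pat$ is the set of patterns. Throughout, $f_0$ is one of the four values above.

\begin{theorem}\label{thm:gs}
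Every doubly periodic $f_0$-field has energy per site at least $e_0$. Equality holds if and only if the field is a pattern.
\end{theorem}

This covers periodic boundary conditions with arbitrary twists. The case $f_0=1/2$ is classical.

Our main result concerns positive temperature. By a Gibbs state we mean a DLR measure for \eqref{eq:H} which is invariant under global rotations, and we identify it with the law of $a$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there are $\bar\eta>0$ and $\bar\beta<\infty$ with the following property. If $|f-f_0|\le\bar\eta$ and $\beta\ge\bar\beta$, then for every $\sigma\in\Pat$ there is a Gibbs state $\mu^\sigma$ at flux $f$ and inverse temperature $\beta$, invariant under the translations that fix $\sigma$, such that
\[
\mu^\sigma\big(|a_{pp'}-\sigma_{pp'}|>\epsilon\big)\le\epsilon,\qquad
\mu^\sigma\big(n_p\ne n_p(\sigma)\big)\le\epsilon\qquad\text{for all }p\sim p'.
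\]
In particular, for $\epsilon<1/2$ these $|\Pat|$ states are distinct, and each of them breaks translation invariance.
\end{theorem}

The Gibbs state is unique for small $\beta$ by Dobrushin's criterion \cite{FV}, so the model has a phase transition. By the symmetries $f\mapsto-f$ and $f\mapsto f+1$, the results extend to all fractions with denominator $2$, $3$ or $5$. We make no claim about other denominators, or about the existence of further Gibbs states.

\subsection{Scientific context}

The Hamiltonian \eqref{eq:H} is the standard model of a Josephson junction array in a transverse field. Its ground states at simple fractions were investigated numerically by Teitel and Jayaprakash \cite{TJ} and by Straley and Barnett \cite{SB}. Halsey \cite{Hal} constructed explicit critical points, the staircase states, which include the patterns for $1/3$ and $2/5$. Their minimality is generally accepted, and simulations show a transition to the corresponding ordered phases \cite{DT}. Vortex order at nearby and irrational fluxes has been studied numerically in the dual Coulomb gas \cite{FT,GTG}.

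Rigorous results are available for the fully frustrated model $f=1/2$ of Villain \cite{V}. There all plaquettes can be minimized simultaneously, and Nussinov \cite{N} obtained vortex order at low temperature by reflection positivity. To our knowledge, neither Theorem~\ref{thm:gs} for $f_0\ne1/2$ nor vortex order at positive temperature for any uniform flux $f\notin\frac12\Z$ had been proved.

There are two difficulties. First, $W$ is not convex, and its tangent at the angle $2\pi/5$ does not stay below its graph. Second, the reflection positivity argument requires $f\equiv-f\pmod1$, while the massless spin waves obstruct the cluster expansion of Pirogov--Sinai theory \cite{FV,Z}. Our proof consists of
\begin{itemize}
\item a decomposition of the energy into nonnegative local terms, which are small only near a pattern;
\item a gluing estimate, by which two regions carrying the same pattern can be joined at an arbitrarily small cost per unit length;
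\item an entropy estimate, which compares the free energies of different patterns in a region of arbitrary shape;
\item a Peierls argument on large blocks, by induction on the size of the box.
\end{itemize}

Several ingredients have precedents. Decompositions of the first kind are the $m$-potentials of \cite{HS}, and Kennedy \cite{K} used local inequalities to identify similar arrangements in the Falicov--Kimball model. Localizing the energy on large cubes, and labelling those of low energy by means of a local rigidity statement, is used for striped ground states by Daneri and Runa \cite{DR}; see also \cite{GS}. Interpolation between ground states of equal chirality at negligible surface cost appears, at zero temperature, in \cite{BCKO}. The induction on the size of contours is that of Zahradn\'\i k \cite{Z}, with Shearer's inequality \cite{CGFS} taking the place of the cluster expansion.

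\section{Notation and preliminaries}

Distances are measured in the supremum norm. If $x$ is a site or the centre of a plaquette, $B_r(x)$ is the set of sites within distance $r$ of $x$. We always assume that $f$ is close to $f_0$, so that $n_p\in\{-1,0,1,2\}$. The letter $C$ denotes constants depending only on $f_0$.

A field is \emph{$(\sigma,\rho)$-close} on a set of sites $X$ if $|a-\sigma|\le\rho$ on all edges with both endpoints in $X$. From the table,
\begin{equation}\label{eq:sep}
\text{distinct patterns differ by at least $\pi/5$ on some edge of every square of $6\times6$ sites.}
\end{equation}

For $|y|\le1$ let $W^*(y)=y\arcsin y+\sqrt{1-y^2}-1$. For $i=1,2$ set
\[
s_i=\sin\frac{i\pi}5,\qquad c_i=W^*(s_i),\qquad b_i(t)=W(t)-s_it+c_i .
\]
To five decimals, $s_1=0.58779$, $c_1=0.17833$, $s_2=0.95106$ and $c_2=0.50415$. Finally, let
\[
t_*=2.17,\qquad \tau(t)=\tfrac12(t-t_*)_+,\qquad b=b_2+\tau .
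\]

\begin{lemma}\label{lem:tan}
Let $t\in[-\pi,\pi]$.
\begin{enumerate}[(i)]
\item If $|y|\le0.7$, then $W(t)\ge yt-W^*(y)$, with equality only at $t=\arcsin y$. In particular $b_1\ge0$.
\item $b(t)\ge0$, with equality only at $t=2\pi/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le y<1$, the function $W(t)-yt+W^*(y)$ decreases until it vanishes at $\arcsin y$, increases until $\pi-\arcsin y$, and then decreases. Its value at $\pi$ is decreasing in $y$, and it is positive at $y=0.7$ because $W^*(0.7)=0.2569\ldots$ By symmetry, (i) follows. For (ii), one has $b(t_*)=0.0043\ldots$ and $b(\pi)=0.0021\ldots$, and $b$ is concave on $[t_*,\pi]$.
\end{proof}

We shall recognize the patterns through the following local rules.
\begin{quote}
(R) One has $n_p\in\{0,1\}$, no two vortices are adjacent, and only the types listed in the table occur. An empty plaquette $p$ sends $2\pi f_0/k_p$ to each adjacent vortex and $0$ to each adjacent empty plaquette.
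\end{quote}

\begin{lemma}\label{lem:rules}
There is $r_0$ such that every $f_0$-field which obeys {\rm(R)} within distance $r_0$ of a site $x$ coincides with a pattern on $B_5(x)$.
\end{lemma}

\begin{proof}
The rules allow finitely many values of $a$. By compactness, it suffices to show that a field obeying them everywhere is a pattern. For $f_0=1/2$ this is clear.

Let $f_0=1/5$ and place a vortex at $(0,0)$. The plaquettes $(\pm1,\pm1)$ are empty, since every empty plaquette has type $1$. Up to a reflection, the vortex adjacent to $(1,1)$ is $(2,1)$. Then $(2,-1)$ is empty, as $(2,0)$ has type $1$. Hence the vortex adjacent to $(1,-1)$ is $(1,-2)$. Rotating this argument and repeating it at each new vortex, we find vortices on the whole lattice generated by $(2,1)$ and $(1,-2)$. Every other plaquette is adjacent to one of them, and so is empty.

Let $f_0=1/3$ or $2/5$. In the latter case \eqref{eq:div} forces each vortex to have two neighbours of type $2$ and two of type $4$. Thus in both cases there is a plaquette $p$ of type $2$. The two vortices adjacent to it cannot be opposite, for otherwise its empty neighbours would have type at most $1$. So we may assume that $p=(0,0)$, with vortices at $(-1,0)$ and $(0,1)$.

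The plaquette $(1,0)$ has the empty neighbours $(0,0)$ and $(1,1)$, so $(2,0)$ and $(1,-1)$ are vortices. Next, $(1,1)$ has the empty neighbours $(1,0)$ and $(2,1)$, so its surroundings are a translate of those of $p$. Continuing in both directions, the diagonals $p_1-p_2=0,1$ have type $2$, and the diagonals $-1$ and $2$ consist of vortices.

If $f_0=1/3$, diagonal $3$ has type $2$. If $f_0=2/5$, diagonal $3$ has type $4$, diagonal $4$ consists of vortices, and diagonal $5$ has type $2$. In either case the argument repeats, on both sides.
\end{proof}

We also need two standard facts on entropy. Let $\mu$ be a law for the spins in a finite set $Q$. For $X\subset Q$, let $I(X)\ge0$ be the relative entropy of its marginal on $X$ with respect to the normalized Haar measure $d\theta$. The Gibbs variational principle states that, for a bounded function $E$ of the spins in $X$,
\begin{equation}\label{eq:gibbs}
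-\beta^{-1}\log\int e^{-\beta E}\,d\theta\le\mu(E)+\beta^{-1}I(X),
\end{equation}
with equality when the marginal is proportional to $e^{-\beta E}d\theta$. Shearer's inequality \cite{CGFS} states that, if each site belongs to at most $M$ of the sets $X_j\subset Q$, then
\begin{equation}\label{eq:shearer}
\sum_jI(X_j)\le M\,I(Q).
\end{equation}
To obtain it in this form, order the sites and use the chain rule. The conditional relative entropies are nonnegative, and they increase under further conditioning.

\section{Decomposition of the energy}

In this section we localize the energy and prove Theorem~\ref{thm:gs}. For two families of functions of the field, we write $u_p\simeq u'_p$ if $u_p-u'_p=\sum_{p'\sim p}J_{pp'}$, where $J_{pp'}=-J_{p'p}$ is bounded, local and translation covariant. Moving a term from a plaquette to a neighbour gives an equivalent family. Moreover, $n_p\simeq f$ by \eqref{eq:div}.

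\begin{proposition}[Local energy and rigidity]\label{prop:loc}
There are an integer $r\ge5$ and functions $e(f)$ and $\zeta(f)\ge0$, with $e(f_0)=e_0$ and $\lim_{f\to f_0}\zeta(f)=\zeta(f_0)=0$, such that the following holds for $f$ near $f_0$. There are measurable functions $h_p$ of the $f$-field on $B_r(p)$, covariant under lattice isometries, such that $0\le h_p\le C$ and
\begin{enumerate}[(i)]
\item $h_p\simeq\frac12\sum_{p'\sim p}W(a_{pp'})-e(f)$;
\item if $a$ is $(\sigma,\rho)$-close on $B_r(p)$ for some $\sigma\in\Pat$, then $h_p\le C\rho^2+\zeta(f)$;
\item for every $\rho>0$ there is $\eta(\rho)\in(0,1)$ such that, if $|f-f_0|\le\eta(\rho)$ and $h_p<\eta(\rho)$ for all $p$ within distance $r$ of a site $x$, then $a$ is $(\sigma,\rho)$-close on $B_5(x)$ for some $\sigma\in\Pat$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct functions $h^0_p$ satisfying (i). At $f=f_0$ they will be nonnegative, and their vanishing will imply (R).

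\medskip\noindent\textbf{Step 1: $f_0=1/2$ and $1/3$.}
Let $\alpha=\frac\pi2(1-f_0)$ and $G(t)=W(t_+)$, and set
\begin{equation}\label{eq:h1}
h^0_p=\sum_{i=1}^4G(t_i)-4W(\alpha)\,n_p ,
\end{equation}
where $t_1,\dots,t_4$ are the inflows $a_{p'p}$. Their sum is $2\pi(n_p-f)$. Since $G(t)+G(-t)=W(t)$, (i) holds with $e(f)=4W(\alpha)f$.

Let $f=f_0$. If $n_p\le0$, then $h_p^0\ge0$, and equality requires $n_p=0$ and $t_i\le0$ for all $i$. If $n_p=2$, the bound $G(t)\ge t+2-\pi$ gives $\sum G(t_i)\ge8-2\pi f_0>8W(\alpha)$.

If $n_p=1$, then $\sum t_i=4\alpha$. We may assume that all $t_i\ge0$. Otherwise we replace the negative ones by $0$ and lower the others to keep the sum, which strictly decreases $h_p^0$. If $t_1+t_2>\pi$, then $\cos t_1+\cos t_2<0$, so $\sum\cos t_i<2\le4\cos\alpha$. The same holds if $t_3+t_4>\pi$. In the remaining case, concavity on $[0,\pi/2]$ gives
\[
\sum_i\cos t_i\le2\cos\frac{t_1+t_2}2+2\cos\frac{t_3+t_4}2\le4\cos\alpha .
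\]
Hence $h^0_p\ge0$, with equality only if $t_i=\alpha$ for all $i$.

Where $h^0$ vanishes, each vortex thus receives $\alpha$ from all its neighbours, and empty plaquettes receive nothing. Together with \eqref{eq:div}, this is (R).

\medskip\noindent\textbf{Step 2: $f_0=1/5$.}
We use \eqref{eq:h1} with $\alpha=2\pi/5$ and $G(t)=W(t_+)+\tau(t)-\tau(-t)$. Again (i) holds. Since $G(t)\ge t/2$ for $t<0$, Lemma~\ref{lem:tan} yields
\[
G(t)\ge s_2t-c_2,\qquad G(t)\ge t/2-W^*(1/2)\qquad\text{on }[-\pi,\pi].
\]
The first bound is strict for $t\ne\alpha$.

Let $f=f_0$. For $n_p\ge1$ the first bound gives $h^0_p\ge(2\pi s_2-4W(\alpha))(n_p-1)\ge0$, and $h_p^0=0$ only if all $t_i=\alpha$. For $n_p=-1$ we have $h^0_p\ge4W(\alpha)-4\tau(\pi)>0$.

Let $n_p=0$. If some $t_i<-t_*$, then $G(t_i)=(t_i+t_*)/2$. The second bound, applied to the other three edges, gives
\[
h_p^0\ge-\pi/5+t_*/2-3W^*(1/2)>0.07 .
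\]
Otherwise all $G(t_i)\ge0$, and $h^0_p=0$ only if all $t_i\le0$. So the equality cases are as in Step 1.

\medskip\noindent\textbf{Step 3: $f_0=2/5$, splitting the edge energies.}
Set
\[
\gamma=\cos\frac{2\pi}5,\qquad\lambda=2+4\gamma=1+\sqrt5,\qquad\omega=c_2-\gamma=0.1951\ldots
\]
Let $V_p=0$ on vortices, $V_p=s_1$ on plaquettes of type $4$, and $V_p=s_2$ on the other empty plaquettes. Using $\cos\frac\pi5=\gamma+\frac12$, one checks that for every empty $p$
\begin{equation}\label{eq:id}
2\pi f_0V_p-k_pW^*(V_p)=2-\gamma k_p+\omega(2-k_p)\mathbf 1_{k_p\le3}.
\end{equation}
Each plaquette $p$ which is not of type $4$ receives a share $\phi_{p,e}(t)$ of each of its edges $e=pp'$, according to the table below. Here $t=a_{p'p}$ if $p$ is a vortex, and $t=a_{pp'}$ if $p$ is empty. The last column is used in Step 4.
\[
\begin{array}{l|l|l|r}
p&p'&\phi_{p,e}(t)&\kappa_{p,e}\\ \hline
\text{vortex}&\text{type }4&b_1(t)&0.149\\
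\text{vortex}&\text{type}\le3&\frac34b(t)&0.288\\
\text{vortex}&\text{vortex}&\gamma+\frac12W(t)-0.35\,t&0.288\\
\text{type}\le3&\text{vortex}&\frac14b(t)&0.110\\
\text{type}\le3&\text{empty}&\vartheta_{pp'}W(t)&-0.029
\end{array}
\]
We take $\vartheta_{pp'}=3/5$ and $\vartheta_{p'p}=2/5$ if $p$ has type $0$ and $p'$ has type $3$. On all other edges $\vartheta=1/2$. By Lemma~\ref{lem:tan} all shares are nonnegative, and the third is at least $\gamma-\frac12W^*(0.7)>0.18$. Define
\[
g_p=\begin{cases}
\sum_e\phi_{p,e}+\lambda(n_p-1)&\text{if $p$ is a vortex},\\
\sum_e\phi_{p,e}+(2\pi s_2-\lambda)|n_p|+\omega u_p&\text{if $p$ has type at most $3$},\\
(2\pi s_1-\lambda)|n_p|&\text{if $p$ has type $4$},
\end{cases}
\]
where
\[
u_p=2-k_p+\mathbf 1_{k_p=3}-\#\{p'\sim p:\ p'\text{ has type }3\}.
\]

We claim that $g_p\ge0$. As $2\pi s_1>\lambda$, only $u_p$ needs attention. A plaquette $p'$ of type $3$ has a single empty neighbour $p$. If no vortices near $p$ are adjacent, then $p$ has type at most $1$. In general we must allow for adjacent vortices, and we do so by one further transfer, which is henceforth included in $g_p$:
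\begin{quote}
(T) Whenever a $2\times2$ square of plaquettes consists of two adjacent vortices and two adjacent empty plaquettes, each of the two vortices gives $0.08$ to its empty neighbour in the square.
\end{quote}
\end{proof}
\end{document}
``````latex
% Complete version. It replaces the unfinished draft above, whose Step 3
% did not account for adjacent vortices.
\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pat}{\mathcal S}

\title{Ground states and long-range vortex order in the uniformly frustrated XY model}
\author{}
\date{}

\begin{document}
\maketitle

\begin{abstract}
We study the XY model on the square lattice in a uniform magnetic field of $f$ flux quanta per plaquette. For $f=1/3$, $1/5$ and $2/5$ we prove that the periodic ground states are exactly the vortex lattices expected since the work of Teitel--Jayaprakash and Halsey. We then show that each of them gives rise to its own Gibbs state at low temperature. This long-range order persists for every flux, rational or irrational, in a neighbourhood of $1/2$, $1/3$, $1/5$ or $2/5$. The proof uses neither reflection positivity nor a cluster expansion.
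\end{abstract}

\section{Introduction}

Let $f\in\R$, and let $A_{xy}=-A_{yx}$ be defined on the edges of $\Z^2$, with counterclockwise circulation $2\pi f$ around each plaquette. For spins $\theta:\Z^2\to\R/2\pi\Z$, consider the Hamiltonian
\begin{equation}\label{eq:H}
H(\theta)=\sum_{\langle x,y\rangle}W(\theta_x-\theta_y+A_{xy}),\qquad W(t)=1-\cos t .
\end{equation}

The results are best stated in gauge-invariant variables. We write $p\sim p'$, and call two plaquettes adjacent, if they share an edge. Orient this edge counterclockwise around $p$, and let $a_{pp'}=-a_{p'p}\in[-\pi,\pi]$ be the argument of $W$ on it, reduced modulo $2\pi$. Then
\begin{equation}\label{eq:div}
\sum_{p'\sim p}a_{pp'}=2\pi(f-n_p),\qquad n_p\in\Z .
\end{equation}
Any antisymmetric $a$ with values in $[-\pi,\pi]$ satisfying \eqref{eq:div} is called an \emph{$f$-field}. It determines $\theta$ up to a global rotation. The isometries of $\Z^2$ act on $f$-fields by permuting plaquettes, and they preserve the energy.

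We view $a_{pp'}$ as a flow from $p$ to $p'$. A plaquette is a \emph{vortex} if $n_p\ge1$ and \emph{empty} if $n_p\le0$. We denote by $k_p$ the number of vortices adjacent to $p$, and call it the \emph{type} of $p$ when $p$ is empty. Indexing plaquettes by $\Z^2$, consider the following arrangements.
\[
\begin{array}{c|c|c|c|c}
f_0&\text{vortices}&\text{types}&e_0&|\Pat|\\ \hline
1/2&p_1+p_2\equiv0\pmod2&4&2-\sqrt2&2\\
1/3&p_1+p_2\equiv0\pmod3&2&2/3&6\\
1/5&p_1+2p_2\equiv0\pmod5&1&1-1/\sqrt5&10\\
2/5&p_1+p_2\equiv\pm1\pmod5&2,\,4&(8-2\sqrt5)/5&10
\end{array}
\]
Each defines an $f_0$-field with energy $e_0$ per site: an empty plaquette $p$ sends $2\pi f_0/k_p$ to every adjacent vortex, and $a$ vanishes on all other edges. The images of this field under lattice isometries are called \emph{patterns}, and $\Pat$ is the set of patterns. Throughout, $f_0$ is one of the four values above.

\begin{theorem}\label{thm:gs}
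Every doubly periodic $f_0$-field has energy per site at least $e_0$. Equality holds if and only if the field is a pattern.
\end{theorem}

This covers periodic boundary conditions with arbitrary twists. The case $f_0=1/2$ is classical.

Our main result concerns positive temperature. By a Gibbs state we mean a DLR measure for \eqref{eq:H} which is invariant under global rotations, and we identify it with the law of $a$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there are $\bar\eta>0$ and $\bar\beta<\infty$ with the following property. If $|f-f_0|\le\bar\eta$ and $\beta\ge\bar\beta$, then for every $\sigma\in\Pat$ there is a Gibbs state $\mu^\sigma$ at flux $f$ and inverse temperature $\beta$, invariant under the translations that fix $\sigma$, such that
\[
\mu^\sigma\big(|a_{pp'}-\sigma_{pp'}|>\epsilon\big)\le\epsilon,\qquad
\mu^\sigma\big(n_p\ne n_p(\sigma)\big)\le\epsilon\qquad\text{for all }p\sim p'.
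\]
In particular, for $\epsilon<1/2$ these $|\Pat|$ states are distinct, and each of them breaks translation invariance.
\end{theorem}

The Gibbs state is unique for small $\beta$ by Dobrushin's criterion, so the model has a phase transition. By the symmetries $f\mapsto-f$ and $f\mapsto f+1$, the results extend to all reduced fractions with denominator $2$, $3$ or $5$. We do not determine the ground states at other fluxes, and we do not exclude the existence of further Gibbs states.

\subsection{Scientific context}

The Hamiltonian \eqref{eq:H} is the standard model of a Josephson junction array in a transverse field. Its ground states at simple fractions were investigated numerically by Teitel and Jayaprakash \cite{TJ} and by Straley and Barnett \cite{SB}. Halsey \cite{Hal} constructed explicit critical points, the staircase states, which include the patterns for $1/3$ and $2/5$. Their minimality is generally accepted, and simulations show a transition to the corresponding ordered phases \cite{DT}. Vortex order near $f=1/2$, and at approximants of an irrational flux, has been studied numerically in the dual Coulomb gas \cite{FT,GTG}.

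Rigorous results are available for the fully frustrated model $f=1/2$ of Villain \cite{V}. There all plaquettes can be minimized simultaneously, and Nussinov \cite{N} obtained vortex order at low temperature by reflection positivity. To our knowledge, neither Theorem~\ref{thm:gs} for $f_0\ne1/2$ nor vortex order at positive temperature for any uniform flux $f\notin\frac12\Z$ had been proved.

There are two difficulties. First, $W$ is not convex, and its tangent at the angle $2\pi/5$ does not stay below its graph. Second, the reflection positivity argument requires $f\equiv-f\pmod1$, while the massless spin waves obstruct the cluster expansion of Pirogov--Sinai theory \cite{FV,Z}. Our proof consists of
\begin{itemize}
\item a decomposition of the energy into nonnegative local terms, which are small only near a pattern;
\item a gluing estimate, by which two regions carrying the same pattern can be joined at an arbitrarily small cost per unit length;
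\item an entropy estimate, which compares the free energies of different patterns in a region of arbitrary shape;
\item a Peierls argument on large blocks, by induction on the size of the box.
\end{itemize}

Several ingredients have precedents. Decompositions of the first kind are the $m$-potentials of \cite{HS}, and Kennedy \cite{K} used local inequalities to identify similar arrangements in the Falicov--Kimball model. Localizing the energy on large cubes, and labelling those of low energy by means of a local rigidity statement, is used for striped ground states by Daneri and Runa \cite{DR}; see also \cite{GS}. Interpolation between ground states of equal chirality at negligible surface cost appears, at zero temperature, in \cite{BCKO}. The induction on the size of contours follows Zahradn\'\i k \cite{Z}, with Shearer's inequality \cite{CGFS} taking the place of the cluster expansion.

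\section{Notation and preliminaries}

Distances are measured in the supremum norm. If $x$ is a site or the centre of a plaquette, $B_r(x)$ is the set of sites within distance $r$ of $x$. We always assume that $f$ is close to $f_0$, so that $n_p\in\{-1,0,1,2\}$. The letter $C$ denotes constants depending only on $f_0$.

A field is \emph{$(\sigma,\rho)$-close} on a set of sites $X$ if $|a-\sigma|\le\rho$ on all edges with both endpoints in $X$. From the table,
\begin{equation}\label{eq:sep}
\text{distinct patterns differ by at least $\pi/5$ on some edge of every square of $6\times6$ sites.}
\end{equation}

For $|y|\le1$ let $W^*(y)=y\arcsin y+\sqrt{1-y^2}-1$. For $i=1,2$ set
\[
s_i=\sin\frac{i\pi}5,\qquad c_i=W^*(s_i),\qquad b_i(t)=W(t)-s_it+c_i .
\]
To five decimals, $s_1=0.58779$, $c_1=0.17833$, $s_2=0.95106$ and $c_2=0.50415$. Finally, let
\[
t_*=2.17,\qquad \tau(t)=\tfrac12(t-t_*)_+,\qquad b=b_2+\tau .
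\]

\begin{lemma}\label{lem:tan}
Let $t\in[-\pi,\pi]$.
\begin{enumerate}[(i)]
\item If $|y|\le0.7$, then $W(t)\ge yt-W^*(y)$, with equality only at $t=\arcsin y$. In particular $b_1\ge0$.
\item $b(t)\ge0$, with equality only at $t=2\pi/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le y<1$, the function $W(t)-yt+W^*(y)$ decreases until it vanishes at $\arcsin y$, increases until $\pi-\arcsin y$, and then decreases. Its value at $\pi$ is decreasing in $y$, and it is positive at $y=0.7$ because $W^*(0.7)=0.2569\ldots$ By symmetry, (i) follows. For (ii), one has $b(t_*)=0.0043\ldots$ and $b(\pi)=0.0021\ldots$, and $b$ is concave on $[t_*,\pi]$.
\end{proof}

We shall recognize the patterns through the following local rules.
\begin{quote}
(R) One has $n_p\in\{0,1\}$, no two vortices are adjacent, and only the types listed in the table occur. An empty plaquette $p$ sends $2\pi f_0/k_p$ to each adjacent vortex and $0$ to each adjacent empty plaquette.
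\end{quote}

\begin{lemma}\label{lem:rules}
There is $r_0$ such that every $f_0$-field which obeys {\rm(R)} within distance $r_0$ of a site $x$ coincides with a pattern on $B_5(x)$.
\end{lemma}

\begin{proof}
The rules allow finitely many values of $a$. By compactness, it suffices to show that a field obeying them everywhere is a pattern. For $f_0=1/2$ this is clear.

Let $f_0=1/5$ and place a vortex at $(0,0)$. The plaquettes $(\pm1,\pm1)$ are empty, since every empty plaquette has type $1$. Up to a reflection, the vortex adjacent to $(1,1)$ is $(2,1)$. Then $(2,-1)$ is empty, as $(2,0)$ has type $1$. Hence the vortex adjacent to $(1,-1)$ is $(1,-2)$. Rotating this argument and repeating it at each new vortex, we find vortices on the whole lattice generated by $(2,1)$ and $(1,-2)$. Every other plaquette is adjacent to one of them, and so is empty.

Let $f_0=1/3$ or $2/5$. In the latter case \eqref{eq:div} forces each vortex to have two neighbours of type $2$ and two of type $4$. Thus in both cases there is a plaquette $p$ of type $2$. The two vortices adjacent to it cannot be opposite, for otherwise its empty neighbours would have type at most $1$. So we may assume that $p=(0,0)$, with vortices at $(-1,0)$ and $(0,1)$.

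The plaquette $(1,0)$ has the empty neighbours $(0,0)$ and $(1,1)$, so $(2,0)$ and $(1,-1)$ are vortices. Next, $(1,1)$ has the empty neighbours $(1,0)$ and $(2,1)$, so its surroundings are a translate of those of $p$. Continuing in both directions, the diagonals $p_1-p_2=0,1$ have type $2$, and the diagonals $-1$ and $2$ consist of vortices.

If $f_0=1/3$, diagonal $3$ has type $2$. If $f_0=2/5$, diagonal $3$ has type $4$, diagonal $4$ consists of vortices, and diagonal $5$ has type $2$. In either case the argument repeats, on both sides.
\end{proof}

We also need two standard facts on entropy. Let $\mu$ be a law for the spins in a finite set $Q$. For $X\subset Q$, let $I(X)\ge0$ be the relative entropy of its marginal on $X$ with respect to the normalized Haar measure $d\theta$. The Gibbs variational principle states that, for a bounded function $E$ of the spins in $X$,
\begin{equation}\label{eq:gibbs}
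-\beta^{-1}\log\int e^{-\beta E}\,d\theta\le\mu(E)+\beta^{-1}I(X),
\end{equation}
with equality when the marginal is proportional to $e^{-\beta E}d\theta$. Shearer's inequality \cite{CGFS} states that, if each site belongs to at most $M$ of the sets $X_j\subset Q$, then
\begin{equation}\label{eq:shearer}
\sum_jI(X_j)\le M\,I(Q).
\end{equation}
To obtain it in this form, order the sites and use the chain rule. The conditional relative entropies are nonnegative, and they increase under further conditioning.

\section{Decomposition of the energy}

In this section we localize the energy and prove Theorem~\ref{thm:gs}. For two families of functions of the field, we write $Y_p\simeq Y'_p$ if $Y_p-Y'_p=\sum_{p'\sim p}J_{pp'}$, where $J_{pp'}=-J_{p'p}$ is bounded, local and translation covariant. Moving a term from a plaquette to a nearby one gives an equivalent family. Moreover, $n_p\simeq f$ by \eqref{eq:div}.

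\begin{proposition}[Local energy and rigidity]\label{prop:loc}
There are an integer $r\ge5$ and functions $e(f)$ and $\zeta(f)\ge0$, with $e(f_0)=e_0$ and $\lim_{f\to f_0}\zeta(f)=\zeta(f_0)=0$, such that the following holds for $f$ near $f_0$. There are measurable functions $h_p$ of the $f$-field on $B_r(p)$, covariant under lattice isometries, such that $0\le h_p\le C$ and
\begin{enumerate}[(i)]
\item $h_p\simeq\frac12\sum_{p'\sim p}W(a_{pp'})-e(f)$;
\item if $a$ is $(\sigma,\rho)$-close on $B_r(p)$ for some $\sigma\in\Pat$, then $h_p\le C\rho^2+\zeta(f)$;
\item for every $\rho>0$ there is $\eta(\rho)\in(0,1)$ such that, if $|f-f_0|\le\eta(\rho)$ and $h_p<\eta(\rho)$ for all $p$ within distance $r$ of a site $x$, then $a$ is $(\sigma,\rho)$-close on $B_5(x)$ for some $\sigma\in\Pat$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct functions $h^0_p$ satisfying (i). At $f=f_0$ they will be nonnegative, and their vanishing will imply (R).

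\medskip\noindent\textbf{Step 1: $f_0=1/2$ and $1/3$.}
Let $\alpha=\frac\pi2(1-f_0)$ and $G(t)=W(t_+)$, and set
\begin{equation}\label{eq:h1}
h^0_p=\sum_{i=1}^4G(t_i)-4W(\alpha)\,n_p ,
\end{equation}
where $t_1,\dots,t_4$ are the inflows $a_{p'p}$. Their sum is $2\pi(n_p-f)$. Since $G(t)+G(-t)=W(t)$, (i) holds with $e(f)=4W(\alpha)f$.

Let $f=f_0$. If $n_p\le0$, then $h_p^0\ge0$, and equality requires $n_p=0$ and $t_i\le0$ for all $i$. If $n_p=2$, the bound $G(t)\ge t+2-\pi$ gives $\sum G(t_i)\ge8-2\pi f_0>8W(\alpha)$.

If $n_p=1$, then $\sum t_i=4\alpha$. We may assume that all $t_i\ge0$. Otherwise we replace the negative ones by $0$ and lower the others to keep the sum, which strictly decreases $h_p^0$. If $t_1+t_2>\pi$, then $\cos t_1+\cos t_2<0$, so $\sum\cos t_i<2\le4\cos\alpha$. The same holds if $t_3+t_4>\pi$. In the remaining case, concavity on $[0,\pi/2]$ gives
\[
\sum_i\cos t_i\le2\cos\frac{t_1+t_2}2+2\cos\frac{t_3+t_4}2\le4\cos\alpha .
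\]
Hence $h^0_p\ge0$, with equality only if $t_i=\alpha$ for all $i$.

Where $h^0$ vanishes, each vortex thus receives $\alpha$ from all its neighbours, and empty plaquettes receive nothing. Together with \eqref{eq:div}, this is (R).

\medskip\noindent\textbf{Step 2: $f_0=1/5$.}
We use \eqref{eq:h1} with $\alpha=2\pi/5$ and $G(t)=W(t_+)+\tau(t)-\tau(-t)$. Again (i) holds. Since $G(t)\ge t/2$ for $t<0$, Lemma~\ref{lem:tan} yields
\[
G(t)\ge s_2t-c_2,\qquad G(t)\ge t/2-W^*(1/2)\qquad\text{on }[-\pi,\pi].
\]
The first bound is strict for $t\ne\alpha$.

Let $f=f_0$. For $n_p\ge1$ the first bound gives $h^0_p\ge(2\pi s_2-4W(\alpha))(n_p-1)\ge0$, and $h_p^0=0$ only if all $t_i=\alpha$. For $n_p=-1$ we have $h^0_p\ge4W(\alpha)-4\tau(\pi)>0$.

Let $n_p=0$. If some $t_i<-t_*$, then $G(t_i)=(t_i+t_*)/2$. The second bound, applied to the other three edges, gives
\[
h_p^0\ge-\pi/5+t_*/2-3W^*(1/2)>0.07 .
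\]
Otherwise all $G(t_i)\ge0$, and $h^0_p=0$ only if all $t_i\le0$. So the equality cases are as in Step 1.

\medskip\noindent\textbf{Step 3: $f_0=2/5$, redistribution of the edge energies.}
Set
\[
\gamma=\cos\frac{2\pi}5=0.30901\ldots,\qquad\lambda=2+4\gamma=1+\sqrt5,\qquad\omega=c_2-\gamma=0.1951\ldots
\]
Let $V_p=0$ on vortices, $V_p=s_1$ on plaquettes of type $4$, and $V_p=s_2$ on the other empty plaquettes. Using $\cos\frac\pi5=\gamma+\frac12$, one checks that for every empty $p$
\begin{equation}\label{eq:id}
2\pi f_0V_p-k_pW^*(V_p)=2-\gamma k_p+\omega(2-k_p)\mathbf 1_{k_p\le3}.
\end{equation}

The last term is negative for type $3$, and we compensate for it as follows. A $2\times2$ square of plaquettes is \emph{special} if it consists of two adjacent vortices and two empty plaquettes, at least one of which has type $3$.
\begin{itemize}
\item In each special square, the edge between the two vortices pays $0.175$. This amount is divided equally among the plaquettes of type $3$ in the square.
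\item A plaquette of type $3$ lying in no special square is paid $0.175$ by its empty neighbour.
\end{itemize}
Every plaquette of type $3$ receives at least $0.175$, since two adjacent ones lie in two common special squares. If $p$ pays $p'$ by the second rule, then the only neighbour of $p$ which can be a vortex is the one opposite to $p'$. So $p$ has type $0$ or $1$, and in the latter case it pays only once.

For $p$ of type at most $3$, let $u_p$ be $\omega(2-k_p)$, plus what $p$ receives, minus what it pays. Then
\begin{equation}\label{eq:u}
u_p\ge-0.31\ \text{ for type }0,\qquad u_p\ge0\ \text{ for types }1,2,\qquad u_p\ge-0.021\ \text{ for type }3.
\end{equation}

Each plaquette $p$ not of type $4$ is now assigned a share $\phi_{p,e}$ of each of its edges $e=pp'$, together with a number $\kappa_{p,e}$. Here $t=a_{p'p}$ if $p$ is a vortex, and $t=a_{pp'}$ if $p$ is empty.
\[
\begin{array}{l|l|l|r}
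p&p'&\phi_{p,e}&\kappa_{p,e}\\ \hline
\text{vortex}&\text{type }4&b_1(t)&0.149\\
\text{vortex}&\text{type}\le3&\frac34b(t)&0.288\\
\text{type}\le3&\text{vortex}&\frac14b(t)&0.110\\
\text{type}\le3&\text{empty}&\frac12W(t)&-0.023
\end{array}
\]
It remains to treat an edge $e$ between two vortices $v,v'$. Let $j\le2$ be the number of special squares containing $v$ and $v'$. Let $i$ be the number of those in which the empty neighbour of $v$ has type $3$. We set
\[
\begin{array}{c|c|c|c|c|c}
(j,i)&(0,0),\ (1,0)&(1,1)&(2,0)&(2,1)&(2,2)\\ \hline
\kappa_{v,e}&0.288&0.149&0.205&0.133&0.062
\end{array}
\]
The values of $i$ for $v$ and $v'$ add up to at least $j$, so $\kappa_{v,e}+\kappa_{v',e}<2\gamma-0.175j$. Also $0.35|t|-0.062\le W(t)$, because $W^*(0.35)<0.062$. With $t=a_{v'v}$, it follows that
\begin{equation}\label{eq:vv}
(\kappa_{v,e}-0.35t)_++(\kappa_{v',e}+0.35t)_+<W(t)+2\gamma-0.175j .
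\end{equation}
We define $\phi_{v,e}$ and $\phi_{v',e}$ as the two terms on the left, each increased by half the difference of the two sides. They are strictly positive, and their sum is the right-hand side.

Finally, define
\[
g_p=\begin{cases}
\sum_e\phi_{p,e}+\lambda(n_p-1)&\text{if $p$ is a vortex},\\
\sum_e\phi_{p,e}+(2\pi s_2-\lambda)|n_p|+u_p&\text{if $p$ has type at most $3$},\\
(2\pi s_1-\lambda)|n_p|&\text{if $p$ has type $4$}.
\end{cases}
\]
We claim that $g_p\ge0$ for $f$ near $f_0$. All shares are nonnegative, $2\pi s_1>\lambda$, and $2\pi s_2-\lambda>2.7$. By \eqref{eq:u}, only types $0$ and $3$ need attention. For type $0$, the bound $b_1\ge0$ gives
\[
\sum_e\phi_{p,e}\ge\pi fs_1-2c_1\ge0.38 .
\]
For type $3$, put $\nu=(s_2-0.7)/4$ and apply Lemma~\ref{lem:tan}(i) to each $\phi_{p,e}+\nu t$, using $b\ge b_2$. This gives
\[
\sum_e\phi_{p,e}\ge\tfrac34\big(c_2-W^*(0.7)\big)-\tfrac12W^*(2\nu)-2\pi\nu(f+|n_p|)\ge0.023-0.4|n_p| .
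\]
So $g_p>0$ in both cases, and the claim follows.

Call an edge \emph{heavy} if it carries a flow $t_e>t_*$ from a plaquette of type at most $3$ to a vortex. Let $\mathcal H_p$ be the set of heavy edges of $p$. Then
\begin{equation}\label{eq:g}
g_p+2\pi V_p(f-f_0)-\frac12\sum_{e\in\mathcal H_p}\tau(t_e)\simeq\frac12\sum_{p'\sim p}W(a_{pp'})-(2-\lambda f).
\end{equation}
To check this, undo the payments and cancel the terms $W$ and $\tau$. Move what is left of each edge between a vortex and an empty plaquette to the empty one. Add the terms $-V_pa_{pp'}$ for adjacent empty plaquettes; they are antisymmetric, as both have $V=s_2$. By \eqref{eq:div} and \eqref{eq:id}, an empty plaquette now holds $\lambda n_p-2+\gamma k_p$. A vortex holds $\lambda(n_p-1)+\gamma k_p$. After each empty plaquette passes $\gamma$ to each adjacent vortex, every plaquette holds $\lambda n_p-2\simeq\lambda f-2$.

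\medskip\noindent\textbf{Step 4: $f_0=2/5$, heavy edges.}
We must absorb the terms $\tau$ in \eqref{eq:g}. Set $(\nu_p,\Phi_p)=(0.35,\,1.32)$ for vortices and $(\nu_p,\Phi_p)=(0.15,\,0.378)$ for empty plaquettes. Then
\begin{equation}\label{eq:kappa}
\phi_{p,e}\ge\kappa_{p,e}-\nu_pt .
\end{equation}
Between two vortices this holds by definition. In the other four cases it follows from $b\ge b_2$, Lemma~\ref{lem:tan}(i) and the values
\begin{align*}
c_1-W^*(s_1-0.35)&=0.1499\ldots,&\tfrac34\big(c_2-W^*(s_2-\tfrac7{15})\big)&=0.2882\ldots,\\
\tfrac14\big(c_2-W^*(s_2-0.6)\big)&=0.1104\ldots,&-\tfrac12W^*(0.3)&=-0.0226\ldots
\end{align*}
Let $d_p=0.021$ if $p$ is empty of type $3$, and $d_p=0$ otherwise. For $e\in\mathcal H_p$ put
\[
z_{p,e}=\nu_pt_e-\Phi_p-d_p+\sum_{e'\ne e}\kappa_{p,e'} .
\]
Suppose $\mathcal H_p\ne\emptyset$. Sum \eqref{eq:kappa} over the other edges of $p$, and use \eqref{eq:div} and \eqref{eq:u}. Since $0.7\pi(1-f)\le1.32$, $0.3\pi f\le0.378$, $\lambda>0.7\pi$ and $2\pi s_2-\lambda>0.3\pi$, we get
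\begin{equation}\label{eq:z}
g_p\ge\sum_{e\notin\mathcal H_p}\kappa_{p,e}+\nu_p\sum_{e\in\mathcal H_p}t_e-\Phi_p-d_p\ge\sum_{e\in\mathcal H_p}z_{p,e}.
\end{equation}
The second inequality holds because the four numbers $\kappa_{p,e}$ add up to at most $\Phi_p$.

We claim that, for a heavy edge $e$ from $p$ to a vortex $v$,
\begin{equation}\label{eq:heavy}
z_{p,e}+z_{v,e}\ge\tau(t_e)+0.01 .
\end{equation}
The left-hand side equals $\tau(t_e)-0.613+T-d_p$, where $T$ is the sum of the six numbers $\kappa$ involved. So we need $T\ge0.623$, and $T\ge0.644$ if $p$ has type $3$.

Choose coordinates with $v=(0,0)$ and $p=(0,1)$, and let $q=(0,-1)$. Let $p^\pm,v^\pm,q^\pm$ be their translates by $(\pm1,0)$. Write
\[
T=L_++L_-+K_p+K_v,\qquad L_\pm=\kappa_{p,pp^\pm}+\kappa_{v,vv^\pm},\qquad K_v=\kappa_{v,vq},
\]
where $K_p\in\{0.110,-0.023\}$ comes from the edge of $p$ opposite to $e$.

If $p^+$ is a vortex, then $v,v^+$ lie in at most one special square, so $L_+\ge0.259$. If $p^+$ is empty, then $v^+$ is not of type $4$. Hence $L_+=0.265$, unless $v^+$ is a vortex and the edge $vv^+$ has $(j,i)=(1,1)$ or $j=2$. In this exceptional case we call the side $+$ \emph{weak}. The same applies to the side $-$. By symmetry there are three cases.

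\emph{No side is weak.} If $K_v\ge0.149$, then $T\ge2(0.259)+0.149-0.023=0.644$. Otherwise $q$ is a vortex and $vq$ has $j=2$, $i\ge1$. So, say, $v^+$ has type $3$ with empty neighbour $q^+$. Then $p^+$ is a vortex, $L_+=0.398$, and $T\ge0.398+0.259+0.062-0.023=0.696$.

\emph{The side $+$ is weak and $p$ has type $3$.} Then $p^-$ is a vortex, so $L_-\ge0.259$, and $K_p=0.110$. If $vv^+$ has $j=1$, then $L_+=0.126$. Also $K_v\ge0.149$, since $v^+$ is a vortex and thus $v,q$ lie in at most one special square. Hence $T\ge0.644$. If $j=2$, then $L_+\ge0.039$ and $q,q^+$ are empty, so $K_v=0.288$ and $T\ge0.696$.

\emph{The side $+$ is weak and $p$ has type at most $2$.} Then the square $\{v,v^+,q,q^+\}$ is special, so $K_v=0.288$. If $q$ has type $3$, then $i=1$ and $L_+\ge0.110$. Moreover $q^-$ is a vortex, so the side $-$ is not weak, and $T\ge0.110+0.259+0.288-0.023=0.634$. If $q$ does not have type $3$, every weak side has $(j,i)=(2,0)$. Thus $L_\pm\ge0.182$ and $T\ge0.629$.

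This proves \eqref{eq:heavy}. Now set
\[
h^0_p=g_p+2\pi V_p(f-f_0)+\sum_{e=pp'\in\mathcal H_p}\Big[\tfrac12\big(z_{p,e}+z_{p',e}-\tau(t_e)\big)-z_{p,e}\Big].
\]
By \eqref{eq:g}, (i) holds with $e(f)=2-\lambda f$. By \eqref{eq:z} and \eqref{eq:heavy}, the quantity $h_p^0-2\pi V_p(f-f_0)$ is at least $0.005$ if $p$ has a heavy edge. Otherwise it equals $g_p\ge0$.

At $f=f_0$, in a region where $h^0$ vanishes, there are therefore no heavy edges and $g$ vanishes. So $n_p\in\{0,1\}$, no vortices are adjacent, and there is no flow between empty plaquettes. A vortex receives $\pi/5$ from each neighbour of type $4$ and $2\pi/5$ from the others. By \eqref{eq:div}, only types $2$ and $4$ occur. This is (R).

\medskip\noindent\textbf{Step 5: conclusion.}
Let $\zeta_0(f)=(-\inf h^0_p)_+$ and $h_p=h_p^0+\zeta_0(f)$, and adjust $e(f)$ accordingly. We have $\zeta_0(f)\to\zeta_0(f_0)=0$, by Step 4 for $f_0=2/5$ and by continuity of $G$ in the other cases. Take $r\ge r_0+5$ larger than the range of $h_p$.

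Near a pattern, the vortices are those of the pattern and there are no heavy edges. For $f_0=2/5$, each share is then a smooth nonnegative function evaluated within $\rho$ of its zero. In \eqref{eq:h1}, an empty plaquette contributes $O(\rho^2)$, and at a vortex the linear term is $\sin\alpha\sum(t_i-\alpha)=2\pi(f_0-f)\sin\alpha$. Thus (ii) holds with $\zeta=\zeta_0+2\pi|f-f_0|$ for small $\rho$, and by boundedness for all $\rho$.

If (iii) failed for some $\rho$, there would be $f_l\to f_0$ and fields $a^l$, not $\rho$-close to any pattern on $B_5(x)$, with $h_p(a^l)\to0$ within distance $r$ of $x$. Along a subsequence, $a^l$ converges pointwise to an $f_0$-field $a$, and each $n_p$ is eventually constant. For $f_0=2/5$ these plaquettes eventually have no heavy edges. By continuity, $a$ satisfies the equality conditions found above, hence (R) within distance $r_0$ of $x$. This contradicts Lemma~\ref{lem:rules}.
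\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
By (i), the energy per site of a periodic $f_0$-field is $e_0$ plus the average of $h_p\ge0$. If this average vanishes, (iii) shows that the field coincides with a pattern on each $B_5(x)$. By \eqref{eq:sep}, the pattern does not depend on $x$. Conversely, $h$ vanishes on patterns by (ii).
\end{proof}

\section{Preliminary lemmas}

This section contains the free energy estimates needed for Theorem~\ref{thm:main}. We fix the parameters in the following order.
\begin{itemize}
\item A sufficiently small $\delta>0$.
\item An integer $w\ge\max\{\delta^{-2},10r\}$ with $w\equiv1\pmod{30}$, and $m=w^2$.
\item A multiple $R$ of $30m$ with $R\ge m^2/(\delta^2\eta(m^{-2}))$.
\item Any $f$ with $|f-f_0|\le\min\{R^{-3},\eta(1/10),\eta(m^{-2})\}$ and $\zeta(f)\le R^{-4}$, and any $\beta\ge R^3$.
\end{itemize}
The constants $C$ depend on none of these. Contours will cost an energy of order $\delta$ per unit length, whereas all errors will be of order $\delta^2$.

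We tile $\Z^2$ by \emph{cells} $mz+[0,m)^2$ and by \emph{blocks} $Rz+[0,R)^2$, $z\in\Z^2$. A \emph{region} is a finite union of cells. Each cell has four \emph{sides}, and the \emph{strip} of a side consists of the $w\times m$ sites of that cell nearest to it. A side is \emph{$\sigma$-smooth} if $a$ is $(\sigma,m^{-2})$-close on its strip, and \emph{$\sigma$-rough} otherwise. For a region $\Lambda$, let $\partial\Lambda$ be the set of sides of its cells which face the complement, and let $P(\Lambda)=m\,\#\partial\Lambda$.

Fix $K=K(f_0)\ge1$ such that $\sum h_p\le Km$, where the sum runs over all $p$ for which $B_r(p)$ contains an edge crossing a given side. Define
\[
H^\sigma_\Lambda=\sum_{p:\,B_r(p)\subset\Lambda}h_p+Km\,\#\{\text{$\sigma$-rough sides in }\partial\Lambda\},\qquad
F^\sigma(\Lambda)=-\frac1\beta\log\int e^{-\beta H^\sigma_\Lambda}d\theta\ge0 .
\]
This boundary condition favours $\sigma$ but leaves the phase of the spins free. The image of $d\theta$ is the uniform measure on $f$-fields, which is invariant under isometries. Hence $F^{g\sigma}(g\Lambda)=F^\sigma(\Lambda)$ whenever $g$ maps cells to cells. In particular, $F^\sigma$ is invariant under translations by $30m\Z^2$.

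\begin{lemma}[Gluing]\label{lem:glue}
If $\Lambda$ is the disjoint union of regions $\Lambda_i$, then
\[
F^\sigma(\Lambda)\le\sum_iF^\sigma(\Lambda_i)+C\delta^2\Big(\sum_iP(\Lambda_i)-P(\Lambda)\Big).
\]
\end{lemma}

\begin{proof}
A \emph{seam} is a pair of facing sides belonging to different $\Lambda_i$. If there are $N$ seams, the last bracket equals $2mN$. Call a seam smooth if both its sides are $\sigma$-smooth. Split the configuration space into $2^N$ events according to the set of smooth seams, and fix one of these events.

Consider a smooth seam, with strips $S_1,S_2$ and equally oriented crossing edges $e_1,\dots,e_m$. Let $\Delta\in(-\pi,\pi]$ be the value of $a-\sigma$ on $e_1$, modulo $2\pi$. By \eqref{eq:div}, the values of $a-\sigma$ on consecutive crossing edges differ by $O(m^{-2})$ modulo $2\pi$. So they are all within $C/m$ of $\Delta$.

The \emph{middle} of $S_1\cup S_2$ is obtained by removing the $w$ rows at each end of the seam. Rotate each spin of $S_1$ in the middle, at depth $l=0,1,\dots$ from the seam, by $\pm\Delta(1-2l/w)_+$. Choose the sign so as to cancel $\Delta$. The new field is $(\sigma,C/w)$-close on the middle.

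The rotated sites lie in no other strip, and the endpoints of the edges $e_1$ are never rotated. Doing this at all smooth seams therefore defines a bijection $\Psi$ which preserves $d\theta$ and does not affect the sides in $\partial\Lambda$.

We compare $H^\sigma_\Lambda\circ\Psi$ with $\sum_iH^\sigma_{\Lambda_i}$. A term $h_p$ is new or modified only if $B_r(p)$ contains a rotated site or an edge crossing a seam. At a smooth seam, at most $2mw$ such terms have $B_r(p)$ inside the middle, and each is at most $C/w^2$ by Proposition~\ref{prop:loc}(ii). There are at most $Cw$ others. The total is at most $Cw\le C\delta^2m$. At any other seam, the terms crossing it sum to at most $Km$. They are paid for by the penalty of a rough side, which is absent from $H^\sigma_\Lambda$. Thus
\[
H^\sigma_\Lambda\circ\Psi\le\sum_iH^\sigma_{\Lambda_i}+C\delta^2mN
\]
on the chosen event. Integrating and summing over the $2^N$ events proves the lemma, since $\beta^{-1}\log2\le\delta^2m$.
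\end{proof}

\begin{corollary}\label{cor:small}
If a region $\Lambda$ meets $N$ blocks, then $F^\sigma(\Lambda)\le C\delta^2(P(\Lambda)+RN)$.
\end{corollary}

\begin{proof}
In a block, choose spins such that $a=\sigma$ on the bottom row and on all vertical edges. By \eqref{eq:div}, $|a-\sigma|\le2\pi R|f-f_0|$ on the other edges. If each spin is moved by at most $R^{-2}$, the field remains $(\sigma,9R^{-2})$-close, and all sides are smooth. Hence every region inside a block has $F^\sigma\le CR^{-2}+\beta^{-1}R^2\log(\pi R^2)\le1$. Now apply Lemma~\ref{lem:glue}.
\end{proof}

Let $Q=Q_D=[0,D)^2$, where $D$ is a positive multiple of $R$. Fix $\sigma\in\Pat$, and let $\mu^\sigma_D$ be the probability measure proportional to $e^{-\beta H_Q^\sigma}d\theta$. We assign each term of $H^\sigma_Q$ to a block: $h_p$ to the block of the lower left corner of $p$, and a penalty to the block of its cell.

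A block is \emph{hot} if its terms sum to at least $\delta R$. A block of the plane is \emph{bad} if the $5\times5$ array of blocks centred at it contains a hot block, and \emph{good} otherwise. A cell is \emph{$\sigma'$-perfect} if, for each of its sites $x$, one has $B_5(x)\subset Q$ and $a$ is $(\sigma',m^{-2})$-close on $B_5(x)$. The sides of such a cell are $\sigma'$-smooth.

\begin{lemma}\label{lem:label}
One can assign a label in $\Pat$ to each good block in such a way that
\begin{enumerate}[(i)]
\item good blocks which touch, possibly at a corner, have the same label, and blocks far from $Q$ have label $\sigma$;
\item in a good block $B\subset Q$ with label $\sigma'$, all but $C\delta^2R^2/m^2$ cells are $\sigma'$-perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a site of $Q$ \emph{deep} if its distance from $Q^c$ exceeds $2r$. A deep site $x$ gets the colour $\sigma'$ if $a$ is $(\sigma',1/10)$-close on $B_5(x)$. Any other site of $Q$ gets the colour $\sigma$ if all sides of its cell in $\partial Q$ are $\sigma$-smooth. Sites outside $Q$ get the colour $\sigma$. The remaining sites are uncoloured.

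By \eqref{eq:sep}, neighbouring coloured sites have the same colour. For a deep site $x$ next to a coloured site which is not deep, this is because $B_5(x)$ contains a $6\times6$ square of a $\sigma$-smooth strip.

Let $B$ be good, and let $B^*$ be the $3\times3$ array of blocks centred at $B$. An uncoloured deep site has a term $h_p\ge\eta(1/10)$ within distance $r$. A rough side in $\partial Q$ costs $Km$ and accounts for at most $Cm$ uncoloured sites which are not deep. So $B^*$ contains at most $C\delta R<R$ uncoloured sites.

Call a row or column of $B^*$ clean if all its sites are coloured. Clean lines are monochromatic, and every clean row meets every clean column. Their common colour $\sigma'$ is the label of $B$. If $B'$ is good and touches $B$, some clean row of $B^*$ meets a clean column of $B'^*$ inside $B$. This proves (i).

A site of $B$ whose colour is not $\sigma'$ lies in no clean line, so there are at most $C\delta^2R^2$ such sites. At most $4R/m$ cells of $B$ touch $\partial Q$. By Proposition~\ref{prop:loc}(iii), at most $C\delta R/\eta(m^{-2})$ of the other cells contain a site $x$ such that $a$ is not $m^{-2}$-close to any pattern on $B_5(x)$. Every remaining cell is monochromatic and perfect for its colour. At most $C\delta^2R^2/m^2$ of them have a colour other than $\sigma'$. By the choice of $R$, (ii) follows.
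\end{proof}

Consider the statement
\[
(\mathrm P_D)\qquad\mu_D^\sigma(B\text{ is good with label }\sigma)\ge1-\delta^2\quad\text{for all }\sigma\in\Pat\text{ and all blocks }B\subset Q_D .
\]
The next lemma turns this information about a single square into a bound for arbitrary regions. Put $\varphi^\sigma=F^\sigma(Q_D)/D^2$. By Corollary~\ref{cor:small}, $0\le\varphi^\sigma\le C\delta^2/R$.

\begin{lemma}\label{lem:entropy}
If $(\mathrm P_D)$ holds, then for every region $\Lambda$ and every $\sigma\in\Pat$,
\[
F^\sigma(\Lambda)\le\varphi^\sigma|\Lambda|+C\delta^2\big(P(\Lambda)+|\Lambda|/D\big).
\]
\end{lemma}

\begin{proof}
Let $\ell=30m$, $\mu=\mu^\sigma_D$, and $X_z=(\Lambda+z)\cap Q$ for $z\in\ell\Z^2$. Let $M$ be the number of squares $z+[0,\ell)^2$ which meet $\Lambda$. Each site lies in at most $M$ of the sets $X_z$. A square meeting both $\Lambda$ and its complement contains a side in $\partial\Lambda$, so
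\begin{equation}\label{eq:M}
\ell^2M\le|\Lambda|+CmP(\Lambda).
\end{equation}

Each term of $H_Q^\sigma$ occurs in at most $M$ of the Hamiltonians $H^\sigma_{X_z}$. Their other terms are penalties on translates of sides in $\partial\Lambda$. By $(\mathrm P_D)$ and Lemma~\ref{lem:label}, the expected number of $\sigma$-rough sides of cells of $Q$ is at most $C\delta^2D^2/\ell^2$. Hence
\[
\sum_z\mu(H^\sigma_{X_z})\le M\mu(H^\sigma_Q)+C\delta^2P(\Lambda)D^2/\ell^2 .
\]
Combining this with \eqref{eq:gibbs} and \eqref{eq:shearer}, we obtain
\begin{equation}\label{eq:sum}
\sum_zF^\sigma(X_z)\le MF^\sigma(Q)+C\delta^2P(\Lambda)D^2/\ell^2 .
\end{equation}

The vectors $z$ fall into $D^2/\ell^2$ classes modulo $D\Z^2$. For each class, the regions $X_z-z$ form a partition of $\Lambda$. Moreover, $\sum_zP(X_z)\le P(\Lambda)D^2/\ell^2+4DM$. Apply Lemma~\ref{lem:glue} to each partition, average over the classes, and use \eqref{eq:sum}. This gives
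\[
F^\sigma(\Lambda)\le\ell^2M\big(\varphi^\sigma+C\delta^2/D\big)+C\delta^2P(\Lambda).
\]
We conclude by \eqref{eq:M}, since $m\varphi^\sigma\le C\delta^2$ and $m\le D$.
\end{proof}

\begin{corollary}\label{cor:compare}
If $(\mathrm P_D)$ holds and the region $\Lambda$ lies in a translate of $Q_D$ by a vector of $R\Z^2$, then
\[
|F^\sigma(\Lambda)-F^{\sigma'}(\Lambda)|\le C\delta^2(P(\Lambda)+D)\qquad\text{for all }\sigma,\sigma'\in\Pat .
\]
\end{corollary}

\begin{proof}
We may assume $\Lambda\subset Q$. By Lemma~\ref{lem:glue}, $F^\sigma(\Lambda)\ge F^\sigma(Q)-F^\sigma(Q\setminus\Lambda)-C\delta^2P(\Lambda)$. Applying Lemma~\ref{lem:entropy} to $\Lambda$ and to $Q\setminus\Lambda$, we get
\[
\big|F^\sigma(\Lambda)-\varphi^\sigma|\Lambda|\big|\le C\delta^2(P(\Lambda)+D).
\]
It remains to compare $\varphi^\sigma$ and $\varphi^{\sigma'}$. Take an isometry $g$ with $g\sigma'=\sigma$. Translations in $30\Z^2$ fix all patterns, and $m$ is coprime to $30$. So we can arrange that $g$ maps cells to cells. Then $F^{\sigma'}(Q)=F^\sigma(gQ)$, and Lemma~\ref{lem:entropy} gives $\varphi^{\sigma'}\le\varphi^\sigma+C\delta^2/D$. Exchanging $\sigma$ and $\sigma'$ finishes the proof.
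\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The theorem reduces to the following statement.

\begin{proposition}\label{prop:final}
If $\delta$ is sufficiently small, then $(\mathrm P_D)$ holds for every positive multiple $D$ of $R$.
\end{proposition}

Indeed, extend the spins arbitrarily outside $Q_D$, and average the law of $a(\cdot+z)$ under $\mu_D^\sigma$ over all periods $z\in Q_D$ of $\sigma$. Let $\mu^\sigma$ be a subsequential weak limit as $D\to\infty$, with $a$ taken modulo $2\pi$. It is invariant under the periods of $\sigma$.

By Proposition~\ref{prop:loc}(i), $H^\sigma_Q$ differs from the restriction of \eqref{eq:H} to $Q$ by a function of the spins within a bounded distance of $\partial Q$. The interaction \eqref{eq:H} is continuous and has finite range, so $\mu^\sigma$ is a Gibbs state.

By $(\mathrm P_D)$ and Lemma~\ref{lem:label}, the expected fraction of cells of $Q_D$ which are not $\sigma$-perfect is at most $C\delta^2$. The periods of $\sigma$ form a lattice of index at most $5$. Thus, for every $x$, the closed event that $a$ is $(\sigma,m^{-2})$-close on $B_5(x)$ has $\mu^\sigma$-probability at least $1-C\delta^2$. On this event $n_p=n_p(\sigma)$ for the plaquettes at $x$. Choosing $\delta$ small in terms of $\epsilon$ proves Theorem~\ref{thm:main}.

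\begin{proof}[Proof of Proposition~\ref{prop:final}]
We argue by induction, assuming $(\mathrm P_{D'})$ for all $D'<D$. For $D=R$ the assumption is empty. Fix $\sigma$ and a block $B\subset Q=Q_D$.

\medskip\noindent\textbf{Step 1: contours.}
Regard blocks as closed squares. A \emph{contour} $\Gamma$ is a connected component of the union of the bad blocks. Suppose that it has $N$ blocks. Then it contains at least $N/25$ hot blocks.

Let $O_0,O_1,\dots,O_j$ be the components of $\R^2\setminus\Gamma$, with $O_0$ unbounded. Their perimeters sum to at most $4RN$, so $j\le N$. The blocks of $O_i$ touching $\Gamma$ are good. As $\Gamma$ is connected, so is the boundary of $O_i$. By Lemma~\ref{lem:label}(i), these blocks therefore have a common label $\sigma_i$.

Let $i\ge1$. A lowest block of $O_i$ is good and the block beneath it is bad. Hence there is a hot block three rows below that lowest block. The same holds in the other three directions, and hot blocks lie in $Q$. So $O_i\subset Q$, and $O_i$ is contained in a translate of some $Q_{D_i}$ by a vector of $R\Z^2$, where
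\begin{equation}\label{eq:Di}
D_i<D,\qquad D_i\le P(O_i).
\end{equation}

The filled contours $\R^2\setminus O_0$ are pairwise disjoint or nested. The blocks outside all of them are good and form a connected set, so they have label $\sigma$. Consequently, if $B$ is not good with label $\sigma$, then it belongs to, or is surrounded by, a contour with $\sigma_0=\sigma$.

\medskip\noindent\textbf{Step 2: cutting out a contour.}
Let $\Gamma$ be such a contour. For $1\le k\le R/(3m)$, let $\Gamma_k$ be $\Gamma$ enlarged by $k$ layers of cells, and set
\[
\Lambda_*=\Gamma_k\cap Q,\qquad\Lambda_i=(O_i\cap Q)\setminus\Gamma_k\quad(0\le i\le j).
\]
These regions partition $Q$. The region $\Lambda_*$ meets at most $9N$ blocks, and $P(\Lambda_*)\le8RN$. Each side in $\partial\Lambda_i$ faces $\Lambda_*$ or belongs to $\partial Q$, and the latter occurs only for $i=0$.

We choose $k$ by the usual averaging argument. The sides facing $\Lambda_*$ belong to cells of layer $k+1$. These layers are disjoint, and they lie in at most $8N$ good blocks. By Lemma~\ref{lem:label}(ii), for some $k$ at most $C\delta^2NR/m$ of these sides are rough for the corresponding label $\sigma_i$.

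All terms of $H^\sigma_Q$ are nonnegative, and those assigned to the hot blocks of $\Gamma$ occur in no $H^{\sigma_i}_{\Lambda_i}$. For this $k$, it follows that
\begin{equation}\label{eq:cut}
H^\sigma_Q\ge\sum_{i=0}^jH^{\sigma_i}_{\Lambda_i}+\Big(\frac\delta{25}-C\delta^2\Big)RN .
\end{equation}

\medskip\noindent\textbf{Step 3: the Peierls bound.}
Now fix $\Gamma$, the labels and $k$. By Lemma~\ref{lem:glue} and Corollary~\ref{cor:small},
\[
F^\sigma(Q)\le\sum_{i=0}^jF^\sigma(\Lambda_i)+C\delta^2RN .
\]
For $i\ge1$, the induction hypothesis and \eqref{eq:Di} allow us to apply Corollary~\ref{cor:compare} to $\Lambda_i$ with side length $D_i$. Since $\sum_{i\ge1}(P(\Lambda_i)+D_i)\le CRN$ and $\sigma_0=\sigma$, we obtain
\begin{equation}\label{eq:refill}
F^\sigma(Q)\le\sum_{i=0}^jF^{\sigma_i}(\Lambda_i)+C\delta^2RN .
\end{equation}
The regions $\Lambda_i$ are disjoint. Integrating $e^{-\beta H_Q^\sigma}$ over the event \eqref{eq:cut} and using \eqref{eq:refill}, we see that this event has $\mu^\sigma_D$-probability at most
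\[
\exp\Big[-\beta\Big(\frac\delta{25}-C\delta^2\Big)RN\Big]\le e^{-\beta\delta RN/50},
\]
provided that $\delta$ is small. This condition on $\delta$ does not depend on $D$.

There are at most $C^N$ connected sets of $N$ blocks containing or surrounding $B$. For each of them there are at most $10^N$ choices of labels and at most $R$ choices of $k$. Therefore
\[
\mu^\sigma_D(B\text{ is not good with label }\sigma)\le R\sum_{N\ge1}C^Ne^{-\beta\delta RN/50}\le\delta^2,
\]
because $\beta\ge R^3$ and $R\ge\delta^{-2}$. This is $(\mathrm P_D)$.
\end{proof}

\end{document}
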